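# A short proof that random monomial ideals have maximal projective dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Loera, Hoşten, Krone and Silverstein proved that $p=D^{1-n}$ is the threshold at which the quotient by a random monomial ideal, generated in degree $D$ in $n$ variables, has projective dimension $n$. Their proof is a second moment computation based on a criterion of Alesandroni. We give a half-page proof that examines one fixed monomial and takes a union bound over $n$ events. It yields an exponential bound on the failure probability for all $n$, $D$ and $p$. We also find the exact exponential order of that probability for fixed $n$.

## 1. Introduction

Let $k$ be any field and $S=k[x_1,\dots,x_n]$. Given an integer $D\ge1$ and $p\in[0,1]$, form a random set $G$ by including each monomial of degree $D$ independently with probability $p$. Put $M=\langle G\rangle$. We write $f\ll g$ if $f/g\to0$, and "a.a.s." for "with probability tending to 1", both as $D\to\infty$.

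The main theorem of [DHKS] is the following.

**Theorem 1** ([DHKS, Theorem 1.1]). *Fix $n$ and let $p=p(D)$. If $p\ll D^{1-n}$, then $\operatorname{pdim}(S/M)=0$ a.a.s. If $p\gg D^{1-n}$, then $\operatorname{pdim}(S/M)=n$ a.a.s.*

### The previous proof

The first assertion only says that $G$ is a.a.s. empty. The proof of the second, in [DHKS, §2], has three steps.

1. It invokes Alesandroni's criterion [A]. This says that $\operatorname{pdim}(S/M)=n$ if and only if $G$ contains a dominant set of $n$ monomials whose least common multiple is not strongly divisible by any element of $G$. Such an lcm is called a witness.
2. It estimates the expected number of witnesses of degree $D+a$, summed over $a$ up to about $p^{-1/(n-1)}$.
3. It bounds the variance of this number. This requires classifying the intersections of two simplices by 3-colourings of the variables, and summing over auxiliary bipartite graphs.

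I know of no other proof of Theorem 1. The closest later work is by Silverstein, Wilburne and Yang [SWY], who count standard pairs in a different model, where generators have any degree from $1$ to $D$.

### What is new

The main contribution is a short proof of the following quantitative form of Theorem 1.

**Theorem 2.** *For all $n,D\ge1$ and all $p\in[0,1]$,*
$$
\mathbb P[\operatorname{pdim}(S/M)\ne0]\le p\,(D+1)^{n-1}
\qquad\text{and}\qquad
\mathbb P[\operatorname{pdim}(S/M)\ne n]\le n\,e^{-p(D/n)^{n-1}} .
$$

For fixed $n$, the first bound tends to $0$ when $p\ll D^{1-n}$, and the second tends to $0$ when $p\gg D^{1-n}$. So Theorem 2 contains Theorem 1 at full strength. For comparison, the second moment estimates in [DHKS] give a failure bound of order $1/(pD^{n-1})$.

Section 2 is the complete proof. It uses none of the three steps above. Its only outside input is a textbook fact:

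> **(AB)** Let $I\subset S$ be a homogeneous ideal. If there is $w\notin I$ with $x_1w,\dots,x_nw\in I$, then $\operatorname{pdim}(S/I)=n$.

Indeed, such a $w$ shows that $S/I$ has depth $0$, and the graded Auslander–Buchsbaum formula states that $\operatorname{pdim}(S/I)=n-\operatorname{depth}(S/I)$ [E, Chapter 19].

Section 3, which is not needed for Theorems 1 and 2, gives further consequences. These include the sharp exponent of the failure probability and the corresponding threshold in the model with generators of all degrees up to $D$.

### Credit

Lemma 3 below is the standard fact that $S/I$ has depth zero when $I$ is not saturated; see for instance [C, §2]. Certifying that a monomial lies outside an ideal by its degree is also a familiar device; see the examples in [CNQ, §3]. In their model, Silverstein, Wilburne and Yang detect standard pairs by finding a generator in each of several regions attached to a monomial [SWY, §4], which is close to our use of the lemma. The new observation is that, in the model of Theorem 1, a single monomial chosen in advance works for every $p$ above the threshold.

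## 2. The proof

**Lemma 3.** *Let $I\subset S$ be a monomial ideal. If there is a monomial $u\notin I$ with $x_i^Du\in I$ for every $i$, then $\operatorname{pdim}(S/I)=n$.*

*Proof.* If $v$ is a monomial with $uv\notin I$, then every exponent of $v$ is less than $D$. So the monomial multiples of $u$ outside $I$ form a finite set, which contains $u$. Let $w$ be one of largest degree. Then $w\notin I$ and $x_iw\in I$ for all $i$, so (AB) applies. ∎

*Proof of Theorem 2.* There are at most $(D+1)^{n-1}$ monomials of degree $D$, so $\mathbb P[G\neq\emptyset]\le p(D+1)^{n-1}$. If $G=\emptyset$, then $S/M=S$ has projective dimension $0$. This proves the first bound.

For the second, put
$$
d=\lceil D/n\rceil,\qquad u=(x_1x_2\cdots x_n)^{d-1}.
$$
Since $\deg u=n(d-1)<D$, we always have $u\notin M$.

For each $i$, the monomial $x_i^Du$ has exactly $d^{\,n-1}$ monomial divisors of degree $D$. Indeed, the exponents of the $n-1$ variables other than $x_i$ can be chosen freely in $\{0,\dots,d-1\}$. Their sum is less than $D$, and the exponent of $x_i$ makes up the difference.

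Now $x_i^Du\notin M$ exactly when none of these divisors is in $G$, which has probability $(1-p)^{d^{n-1}}$. By Lemma 3 and the union bound,
$$
\mathbb P[\operatorname{pdim}(S/M)\ne n]\;\le\;\sum_{i=1}^n\mathbb P[x_i^Du\notin M]\;=\;n(1-p)^{d^{n-1}}\;\le\; n\,e^{-p(D/n)^{n-1}}. \qquad ∎
$$

This completes the proof of Theorems 1 and 2.

**Why no second moment is needed.** A witness in [DHKS] requires certain generators to be present and a whole simplex of others to be absent. For small $p$, any given monomial is unlikely to be a witness, so many dependent candidates must be counted. Here the only absence condition, $u\notin M$, holds automatically. What remains is that $G$ meets $n$ fixed sets, each containing a positive proportion of the monomials of degree $D$. The maximal choice of $w$ in Lemma 3 then finds a witness, namely $wx_1\cdots x_n$, without our having to predict where it lies.

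## 3. Further consequences

### 3.1. Cohen–Macaulayness

Suppose that $S/M$ is Cohen–Macaulay and has projective dimension $n$. Then it has depth $0$, and hence dimension $0$. This forces $x_1^D,\dots,x_n^D\in G$, an event of probability $p^n$. Therefore
$$
\mathbb P[S/M\text{ is Cohen–Macaulay}]\le p^n+n\,e^{-p(D/n)^{n-1}}.
$$
This tends to $0$ when $D^{1-n}\ll p\ll1$, which recovers [DHKS, Corollary 1.2].

### 3.2. The sharp exponent

Let $N=\binom{D+n-1}{n-1}$ be the number of monomials of degree $D$, so that $\mathbb P[M=0]=(1-p)^N$. By letting $u$ depend on $G$, we can show that failure is, on a logarithmic scale, no more likely than $M=0$.

**Theorem 4.** *Fix $n\ge2$, and let $p=p(D)<1$ satisfy $p\gg D^{1-n}$. Then*
$$
\mathbb P[\operatorname{pdim}(S/M)\neq n]=(1-p)^{(1-o(1))N}.
$$

*Proof.* Call this probability $P$. The event $M=0$ gives $P\ge(1-p)^N$.

For the upper bound, put $m=n-1$, fix an integer $K\ge1$, and let $s=\lceil (D+1)/K\rceil$. Define the *cell* of a monomial $x^a$ of degree $D$ to be
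$$
(\lfloor a_1/s\rfloor,\dots,\lfloor a_m/s\rfloor)\in\{0,\dots,K-1\}^m .
$$
Each cell holds at most $s^m$ monomials. Let $A$ be the set of cells of the elements of $G$.

*Claim: if $|A|>m^2K^{m-1}$, then $\operatorname{pdim}(S/M)=n$.*

The grid $\{0,\dots,K-1\}^m$ has $mK^{m-1}$ axis-parallel lines. On each line, mark the last $m$ points of $A$, or all of them if there are fewer than $m$. Some $c\in A$ is unmarked. So for each $i\le m$ there is $t_i\ge m$ with $c+t_ie_i\in A$, where $e_i$ is the $i$th unit vector. Put
$$
b_j=s(c_j+1)-1\quad(j\le m),\qquad b_n=D-1-\sum_{j\le m}b_j .
$$
Fix $i\le m$, and take $x^a\in G$ in the cell $c+t_ie_i$. Then $a_j\le b_j$ for all $j\le m$ with $j\ne i$. Also
$$
D-a_n=\sum_{j\le m}a_j\;\ge\; s\Big(m+\sum_{j\le m}c_j\Big)=m+\sum_{j\le m}b_j\;\ge\; D-b_n ,
$$
so $a_n\le b_n$. In particular $b_n\ge0$. Thus $u=x^b$ is a monomial of degree $D-1$, so $u\notin M$, and $x^a$ divides $x_i^Du$. Finally, any generator in the cell $c$ divides $x_n^Du$. Lemma 3 proves the claim.

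There are at most $2^{K^m}$ possible sets $A$, and $G$ contains no monomial whose cell is outside $A$. The claim therefore gives
$$
P\le 2^{K^m}(1-p)^{\,N-m^2K^{m-1}s^m}.
$$
As $D\to\infty$, we have $s^m/N\to m!/K^m$ and $-N\log(1-p)\ge pN\to\infty$. Hence
$$
\liminf_{D\to\infty}\frac{\log P}{N\log(1-p)}\ge1-\frac{m^2\,m!}{K}.
$$
Since $K$ is arbitrary, the theorem follows. ∎

### 3.3. Generators of all degrees up to $D$

In the Erdős–Rényi-type model of [DPSSW], each monomial of degree between $1$ and $D$ is chosen independently with probability $p$. Let $I$ be the ideal generated by the chosen monomials.

Conjecture 2 of [DPSSW] predicts that nonzero ideals in this model have $\operatorname{pdim}(S/I)=n$ with probability approaching 1 as $n$ and $D$ increase. Theorem 1 is the single-degree analogue for fixed $n$. Our argument also gives the threshold in the original model for fixed $n$. For $p=D^{-\kappa}$ with $0<\kappa<n$, the conclusion is already implicit in the standard pair counts of [SWY].

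**Theorem 5.** *Fix $n$. If $p\ll D^{-n}$, then $\operatorname{pdim}(S/I)=0$ a.a.s. If $p\gg D^{-n}$, then $\operatorname{pdim}(S/I)=n$ a.a.s.*

*Proof.* The first assertion, already noted in [DPSSW], follows from $\mathbb P[I\ne0]\le p(D+1)^n$.

For the second, let $L=p^{1/n}D$, so that $L\to\infty$. Put
$$
t=D/L^{1+1/n},\qquad d=\lceil t\rceil,\qquad u=(x_1\cdots x_n)^{d-1}.
$$
Then $pt^n=1/L$ and $pt^{n-1}D=L^{1/n}$. Also $nd\le D/2$ for large $D$.

The monomial $u$ has $d^n-1$ nonconstant monomial divisors. We have $d^n-1\le(2t)^n$, because $d=1$ if $t\le1$, and $d\le2t$ otherwise. So $\mathbb P[u\in I]\le 2^n/L$.

Fix $i$, and consider the monomials whose $x_i$-exponent lies in $\{1,\dots,\lceil D/2\rceil\}$ and whose other exponents are less than $d$. There are at least $t^{n-1}D/2$ of them. They all divide $x_i^Du$, and for large $D$ they all have degree between $1$ and $D$. So $\mathbb P[x_i^Du\notin I]\le e^{-L^{1/n}/2}$.

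By Lemma 3, for large $D$,
$$
\mathbb P[\operatorname{pdim}(S/I)\ne n]\le \frac{2^n}{L}+n\,e^{-L^{1/n}/2},
$$
and this tends to $0$. ∎
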